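# Sharp Capacity and Generalization of Quantum Layers in Classical Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments with hybrid networks suggest that ansatz depth and the feature map govern how a quantum layer generalizes. This work determines their worst-case effect up to constant factors. With $n$ qubits and $L\le 2^{(1-\varepsilon)n}$ repetitions, the standard TwoLocal ansatz with a CNOT ladder fits arbitrary labels on $\Theta(nL\log(nL))$ inputs at constant margin. This holds for eight common feature maps, including plain $Z$ rotations. Replacing the ladder by a brickwork changes the capacity to $\Theta(\min\{nL\log L,2^n\})$ for the seven local maps, while the fully entangled map retains the factor $\log(nL)$. In every case the generalization gap and the minimax excess error on $N$ samples are $\Theta(\min\{1,\sqrt{\text{capacity}/N}\})$. Thus the general bound $\sqrt{T\log T/N}$ for $T$ trainable gates is attained by a standard layer, and a simple change of entangler provably improves on it.

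**Keywords:** hybrid neural networks, generalization gap, ansatz depth, quantum feature maps

# Introduction

Anyone who inserts a quantum layer into a classical network must choose how to encode the features and how deep to make the trainable circuit. Illésová [1] studied both choices on a three-qubit classifier. Deeper circuits had smaller generalization gaps, with diminishing returns. Of nine feature maps, only a multi-axis Pauli map trained successfully.

This work treats the same layer and the same nine maps at large width and depth. It proves matching upper and lower bounds for eight maps, and an exponentially lower capacity ceiling for the ninth. The results are mathematical, and no experiments are reported.

Chapter 1 collects the background and earlier bounds. Chapter 2 defines the model and shows how to implement other circuits inside it. Chapter 3 states and proves the main theorem.

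# 1 Theory

Throughout, $c$ and $C$ are positive constants whose values may change. The norms $\|\cdot\|$ and $\|\cdot\|_p$ of a matrix are the operator and Schatten norms. Global phases are ignored.

## 1.1 Capacity and Generalization Gap

Let $\mathcal F$ be a class of functions $\mathbb R^n\to[-1,1]$. A label $y=\pm1$ is predicted by one $\pm1$ measurement with mean $f(x)$, which is correct with probability $(1+yf(x))/2$. Write $\operatorname{acc}(f)$ for the mean of this probability under a distribution $P$, and $\widehat{\operatorname{acc}}(f)$ for its mean over $N$ independent samples.

The *capacity* $\operatorname{cap}$ is the largest $d$ for which some $x_1,\dots,x_d$ are *shattered*: for every labeling, some $f\in\mathcal F$ has $y_if(x_i)\ge1/2$ for all $i$. Define also

$$\operatorname{Gap}(N)=\sup_P\mathbb E\sup_{f\in\mathcal F}|\widehat{\operatorname{acc}}(f)-\operatorname{acc}(f)|,$$

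$$\operatorname{Exc}(N)=\inf_{\hat h}\sup_P\Big[\sup_{f\in\mathcal F}\operatorname{acc}(f)-\mathbb E\operatorname{acc}(\hat h)\Big],$$

$$\operatorname{Rad}(N)=\sup_{x_1,\dots,x_N}\mathbb E\sup_{f\in\mathcal F}\Big|\frac1N\sum_i\sigma_if(x_i)\Big|.$$

Here $\hat h$ ranges over all learners that output a $[-1,1]$-valued function, and the $\sigma_i$ are independent uniform signs. The following relations are standard [12, 13].

**Lemma 1.** *If $\operatorname{Rad}(N)\le\sqrt{D/N}$ for all $N$, then $\operatorname{cap}\le4D$ and*

$$\tfrac1{40}\min\{1,\sqrt{\operatorname{cap}/N}\}\le\operatorname{Exc}(N)\le2\operatorname{Gap}(N)\le2\min\{1,\sqrt{D/N}\}.$$

*Proof.* A shattered set of size $d$ gives $\operatorname{Rad}(d)\ge1/2$. Symmetrization gives $\operatorname{Gap}\le\operatorname{Rad}$, and maximizing training accuracy gives $\operatorname{Exc}\le2\operatorname{Gap}$.

For the lower bound, draw $x$ uniformly from $d$ shattered points. Give the label at $x_i$ mean $\beta\sigma_i$, where $\beta=\frac15\min\{1,\sqrt{d/N}\}$. Some $f$ has accuracy at least $1/2+\beta/4$. Flipping one $\sigma_i$ changes the law of the sample by relative entropy at most $3\beta^2N/d$, hence by total variation at most $1/4$. Averaged over $\sigma$, every learner therefore has accuracy at most $1/2+\beta/8$. ∎

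We also use Dudley's entropy integral [13]. Let $\Lambda\ge2$. Suppose that for every empirical measure $\mu$ and every $\gamma\le1$, each $\gamma$-separated subset of $\mathcal F$ in $L^1(\mu)$ has logarithmic size $O(T\log(\Lambda/\gamma))$. Since $\|f-g\|_{L^2}^2\le2\|f-g\|_{L^1}$, it follows that

$$\operatorname{Rad}(N)=O\big(\sqrt{T\log\Lambda/N}\big).\tag{1}$$

## 1.2 Generalization in Quantum Machine Learning

Caro et al. [3] bounded the gap of a circuit with $T$ trainable gates by $O(\sqrt{T\log T/N})$, and Wu et al. [4] extended this to hybrid models. For $T$ rotation angles, the bound is (1) with $\Lambda=T$, because $|f_\theta-f_{\theta'}|\le\sum_j|\theta_j-\theta'_j|$.

The closest lower bound is reported in [5, Sec. 10.30.1]. It shows that $\Theta(T\log T)$ points can be shattered at constant margin in the worst case over data *and architecture*. Maass [11] found the analogous superlinear growth for classical networks.

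Bounds through the Hilbert space dimension and the encoded states appear in [6, 7], and parameter-dependent bounds in [8]. A Rademacher bound independent of circuit size is stated in [9]. It is incompatible with [5] and with the lower bounds below.

## 1.3 Diagonal Unitaries

A *line circuit* of depth $\Delta$ has $\Delta$ layers, each consisting of gates on disjoint single qubits or adjacent pairs. The next lemma is due to Yuan, Allcock and Zhang [10]. We include a short proof by the usual Gray-code method.

**Lemma 2.** *Every diagonal unitary on $m$ qubits has a line circuit of depth $O(2^m/m)$ without ancillas.*

*Proof.* Such a unitary is a product of phase gates, one for each nonzero parity of the input bits. It suffices to make every parity appear on a wire and then restore the input. Any invertible linear map over $\mathbb F_2$ costs depth $\operatorname{poly}(m)$.

Put $q=\lfloor m/2\rfloor$. Arrange $q$ controls and $q$ targets alternately on a ring, which folds onto the line with constant overhead. Using swaps, we can add control $j+i$ to target $j$, for all $j$ modulo $q$ at once, in depth $O(i)$. A Gray code changes its $i$th coordinate $2^{q-i}$ times. So in depth $O(2^q)$, every target runs through its initial value plus every parity of the controls. If $m$ is odd, repeat with the leftover bit added to all targets.

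The nonzero target parities are covered by $\lceil2^q/q\rceil$ bases, since any $q$ consecutive powers of a primitive element of $\mathbb F_{2^q}$ form a basis. Run the procedure once per basis. Treat the at most $2^{q+1}$ parities involving no target one at a time. The total depth is $O(2^{2q}/q)+2^q\operatorname{poly}(m)$. ∎

## 1.4 Coin Weighing

The following lemma lets $k$ angles store order $k\log k$ bits. It is a dual form of the coin-weighing constructions of Lindström and of Cantor and Mills [14, 15].

**Lemma 3.** *For $k\ge2$ there is $W\in\{\pm1\}^{K\times k}$, with $K\ge(k\log_2k)/16$, such that every $t\in\mathbb R^K$ is coordinatewise within $\pi/4$ of some $W\theta$ modulo $2\pi$.*

*Proof.* Let $h=\lfloor\log_2k\rfloor-1$, and consider

$$p(z)=\sum_{S\subseteq[h]}a_S\prod_{i\in S}(1-z_i).$$

For $0\le l\le|S|/2$, let $z^{S,l}$ equal $1$ outside $S$, equal $-1$ on $2l$ elements of $S$, and vanish elsewhere. Then $p(z^{S,l})$ equals $4^la_S$ plus terms from proper subsets of $S$.

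Prescribe a target for each pair $(S,l)$. Choose the $a_S$ in order of increasing $|S|$, and for each $S$ treat $l$ in decreasing order. Adding multiples of $2\pi4^{-l-1}$ to $a_S$ moves $4^la_S$ in steps of $\pi/2$ and preserves all conditions with larger $l$. Every target is therefore met within $\pi/4$.

The number of pairs is at least $\sum_S(|S|+1)/2=2^h(h+2)/4\ge(k\log_2k)/16$. In the monomial basis, evaluation at these points is a matrix with $2^h$ columns and entries in $\{0,\pm1\}$. Write each column as the average of two sign columns, and pad to $k$ columns. ∎

# 2 Methodology and Implementation

## 2.1 Motivation

A worst case over architectures does not give the rate of a particular layer. In [1] the entanglers cannot be switched off, the observable is fixed, and all inputs pass through a prescribed feature map. We first determine which inputs and circuits remain available under these restrictions.

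## 2.2 Hybrid Neural Network

A classical network with a final linear layer produces features $x\in\mathbb R^n$. The quantum layer returns

$$f_\theta(x)=\langle\psi_x|U_\theta^\dagger Z^{\otimes n}U_\theta|\psi_x\rangle,\qquad U_\theta=R_{L+1}E_LR_L\cdots E_1R_1 .$$

Each $R_l$ applies a gate $R_z(\varphi)R_y(\vartheta)$ to every qubit, with independent angles. There are $T=2n(L+1)$ angles. We compare two entanglers.

- **Ladder.** Every $E_l$ equals $E=\mathrm{CX}_{n-1,n}\cdots\mathrm{CX}_{1,2}$. This is the TwoLocal ansatz of [1], with the gates shown in [2]. We keep Qiskit's default observable and final rotation layer.
- **Brickwork.** $E_l$ applies CZ to the edges $(i,i+1)$ with $i\equiv l\pmod2$.

All quantities of Section 1.1 refer to $\mathcal F=\{f_\theta\}$.

## 2.3 Feature Mapping

The maps of [1] have the form

$$|\psi_x\rangle=\Big(\prod e^{-i\phi_S(x)P_S}\,H^{\otimes n}\Big)^r|0^n\rangle,$$

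where $P_S$ is a Pauli string on $S$, $\phi_{\{i\}}=x_i$, and $\phi_S=\prod_{i\in S}(\pi-x_i)$ for $|S|\ge2$. The string types are applied in the order listed:

- $\mathrm Z_r$, for $r=1,2,3$, uses $Z$.
- XYZ uses $X,Y,Z$, with $r=1$.
- Linear ZZ uses $Z,ZZ$ on consecutive qubits, with $r=1,2$.
- Z-YY-ZXZ uses $Z,YY,ZXZ$, with $r=1,2$. We take both versions on consecutive qubits.
- Full ZZ uses $Z$, and $ZZ$ on all pairs, with $r=3$.

We call the seven maps other than $\mathrm Z_3$ and full ZZ the *local maps*. Strings of one type commute, so each local map is a line circuit of constant depth.

Call a state *available* if it is a limit of feature states. Our constructions have margin $\cos(\pi/4)>1/2$, and the output is continuous in the state uniformly in $\theta$. We may therefore use available states as inputs.

For available states, the angles of distinct sets $S$ can be chosen independently. Indeed, along $x_i=\pi-t^{2^i}$, every nontrivial integer combination of the $\phi_S$ is a nonconstant polynomial in $t$. By Weyl's criterion, the vector of angles is dense modulo $2\pi$.

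For a symmetric binary matrix $B$, define

$$D_B|y\rangle=i^{\sum_jB_{jj}y_j}(-1)^{\sum_{j<l}B_{jl}y_jy_l}|y\rangle .$$

**Lemma 4.** *If $B^2+B+I=0$ over $\mathbb F_2$, then every state $Z^sD_B|+\cdots+\rangle$ is available for full ZZ.*

*Proof.* Put $A=B+I$, so that $A^2=B=A^{-1}$. Every state $(Z^zD_AH^{\otimes n})^3|0^n\rangle$ is available. Label the Pauli operator $X^aZ^b$ by $(a,b)$. Conjugation by $D_AH^{\otimes n}$ maps $(a,b)$ to $(b,a+Ab)$, so

$$(0,t)\mapsto(t,At)\mapsto(At,At)\mapsto(At,t).$$

For $z=0$, the stabilizers therefore have labels $(a,Ba)$, and the state is $Z^{s_0}D_B|+\cdots+\rangle$ for some $s_0$.

Moving the three factors $Z^z$ to the left produces the label $(0,z)+(z,Az)+(Az,Az)=(Bz,z)$. On this state it acts as $Z^{z+B^2z}=Z^{Bz}$. Since $B$ is invertible, every $s$ occurs. ∎

**Lemma 5.** *For each map except $\mathrm Z_3$ there is a two-qubit gate $V$ with the following property. Choose disjoint adjacent pairs and a string $s_j\in\{0,1\}^2$ for each. The state with $V|s_j\rangle$ on pair $j$ and $H^r|0\rangle$ elsewhere is available.*

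*Proof.* Set every angle not contained in a chosen pair to zero. For full ZZ, apply Lemma 4 to each pair with $B=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. For XYZ, the values $x_i=\pm\pi/4$ give orthogonal one-qubit states. For the other maps, set all multi-qubit angles to zero. The one-qubit angles $0$ and $\pi/2$ then give $|+\rangle,|-\rangle$ if $r=1$, and $|0\rangle,|1\rangle$ if $r=2$. ∎

## 2.4 Implementation Details

**Lemma 6.** *Fix $\varepsilon\in(0,1)$ and let $n$ be large. Consider a line circuit of depth $\Delta\ge1$ on data qubits, followed by a measurement of their parity.*

*(a) The brickwork reproduces it whenever $L\ge C\Delta$, with all $n$ qubits as data.*

*(b) The ladder reproduces it whenever $L\ge C_\varepsilon\Delta$, with at least $(1-\varepsilon/2)n$ data qubits arranged in adjacent pairs. The other qubits may start in $|0\rangle$ or $|+\rangle$.*

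*Proof.* It suffices to implement layers of one-qubit gates and layers of gates locally equivalent to CZ. Two gates of the form $R_zR_y$ give any one-qubit gate.

(a) The two entanglers $E_1,E_2$ are commuting involutions. Take four repetitions with only one nontrivial rotation layer $R$. Placing it first, second or fourth gives $R$, $E_1RE_1$ or $E_2RE_2$. A rotation $R_y(\pi/2)$ on one end of an edge thus yields $e^{-i\pi Y\otimes Z/4}$, which is locally equivalent to CZ. Unused final repetitions commute with $Z^{\otimes n}$.

(b) *Padding.* We have $E^\dagger X_iE=X_iX_{i+1}$ for $i<n$ and $E^\dagger X_nE=X_n$, while $E^\dagger Z_iE$ is diagonal. Hence $E^\dagger(X\otimes Z\otimes X\otimes\cdots)E$ has $X$ or $Y$ on every qubit. Conjugation by $R_zR_y$ takes $X$ or $Y$ to any direction. So every function realized at depth $L$ is also realized at depth $L+1$.

*A moving frame.* Since $H=ZR_y(-\pi/2)$, both $R_zH=HR_x$ and $R_zR_yH$ are allowed rotations. Two repetitions therefore implement one *step*: an arbitrary rotation layer, arbitrary $X_iX_{i+1}$ rotations, and then

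$$H^{\otimes n}EH^{\otimes n}E:\ |z_1,\dots,z_n\rangle\mapsto|z_2,\dots,z_n,z_1+\dots+z_n\rangle .$$

The leftmost Hadamard layer is absorbed in the next rotation layer.

Relabel the qubits after every step to undo the cyclic shift. They then sit on a ring. Step $t$ allows $XX$ rotations on every edge except $(t-1,t)$, and ends with the forced gate

$$P_t=|+\rangle\langle+|_t\otimes I+|-\rangle\langle-|_t\otimes Z^{\otimes(n-1)}.\tag{2}$$

This gate overwrites bit $t$ with the total parity.

Keep the data on an arc and ancillas in $|0\rangle$ elsewhere. When $t$ is an ancilla, rotate it to $|+\rangle$ for that step, so that $P_t$ acts trivially. Call this a *free step*. A constant number of free steps implements one layer on the arc.

*Crossing the arc.* Fix an even $h\ge8/\varepsilon$. Build the arc from groups of $h$ data qubits and one check qubit, using as many groups as fit in the last $(1-\varepsilon/8)n$ positions. For large $n$, it holds at least $(1-\varepsilon/2)n$ data qubits. Routing past check qubits has constant overhead.

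Just before $t$ reaches the arc, write the parity of each group into its check qubit. Every basis string $z_1,\dots,z_m$ on the arc now has even parity. Apply no gates other than the forced ones for $m+1$ steps. They successively write $0,z_1,\dots,z_m$, so they shift the arc coherently by one site. Then uncompute the checks.

Each revolution has at least $\varepsilon n/8$ free steps, of which $O(h)$ are spent on checks. Thus each crossing follows $\Omega(\varepsilon n)$ simulated layers, and the total number of steps is $O_\varepsilon(\Delta)$. ∎

# 3 Results

**Theorem.** *Fix $\varepsilon\in(0,1)$. For all $n$ and $L$ above suitable constants, the capacity is as follows.*

| Entangler | Feature map | Capacity |
|---|---|---|
| Ladder, $L\le2^{(1-\varepsilon)n}$ | any except $\mathrm Z_3$ | $\Theta(nL\log(nL))$ |
| Brickwork | any local map | $\Theta(\min\{nL\log L,\,2^n\})$ |
| Brickwork | full ZZ | $\Theta(\min\{nL\log(nL),\,2^n\})$ |

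*In each row, for every $N\ge1$, both $\operatorname{Gap}(N)$ and $\operatorname{Exc}(N)$ are*

$$\Theta\Big(\min\big\{1,\sqrt{\operatorname{cap}/N}\big\}\Big).$$

*The constants depend only on $\varepsilon$ in the first row and are absolute in the others. For $\mathrm Z_3$, every ansatz has capacity at most $4\cdot1.9^n$.*

## 3.1 Ansatz Depth

We begin with the lower bounds.

**Proposition 7.** *For every map except $\mathrm Z_3$,*

$$\operatorname{cap}\ge c\min\{nL\log L,\,2^{n_1}\},$$

*where $n_1=2\lfloor n/2\rfloor$ for the brickwork and $n_1\ge(1-\varepsilon/2)n$ for the ladder.*

*Proof.* By Lemmas 5 and 6, we may use computational basis inputs on $n_1$ qubits and any line circuit of depth $\Delta=\lfloor cL\rfloor$.

Consider a block of $m\ge4$ qubits in the state $|u\rangle|0\rangle|v\rangle$, where $u$ has $a=\lfloor m/2\rfloor$ bits. Call the middle qubit the signal. Lemma 3 gives a matrix $W$ with a row for each $u$ and $k=O(2^a/a)$ columns.

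Apply $H$ to the signal. For $j=1,\dots,k$, do the following:

1. Flip the signal if $W_{uj}=-1$.
2. Apply $R_z(\theta_{j,v})$ to the signal, controlled on $v$.
3. Undo the flip.

Finish with $H$ on the signal. Up to Hadamard gates, each operation is diagonal on $m/2+O(1)$ consecutive qubits. By Lemma 2, the total depth is $O(k2^{m/2}/m)=O(2^m/m^2)$. The mean parity of the block is

$$(-1)^{|u|+|v|}\cos\Big(\sum_jW_{uj}\theta_{j,v}\Big).$$

Apply Lemma 3 separately for each $v\ne0$, with targets in $\{0,\pi\}$. This shatters at least $2^{m-2}$ inputs. Set $\theta_{j,0}=0$, so that the zero input has parity exactly $1$.

Run $\lfloor n_1/m\rfloor$ blocks in parallel, on inputs that are nonzero in only one block. The sizes of the shattered sets add. Take the largest $m\le n_1$ that fits in depth $\Delta$. If $m=n_1$, we shatter $2^{n_1-2}$ inputs. Otherwise $2^m\ge c\Delta m^2$ and $m\ge c\log\Delta$, and we shatter at least $c(n_1/m)2^m\ge cn\Delta\log\Delta$ inputs. ∎

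For shallow circuits, a further gain comes from adding phases across all blocks, as GHZ states do in metrology [16].

**Proposition 8.** *If $L\le\sqrt n$, then $\operatorname{cap}\ge cnL\log n$ in the first and third rows of the theorem.*

*Proof.* Let $m\ge4$ be the largest even integer with $2^m/m\le cL$, for a small constant $c$. Place $k$ blocks of $m$ qubits in the last half of the line, where $k$ is even and $k\ge n/(4m)$. Each block consists of a signal, a partner and $m-2$ address qubits, in that order. Let $w$ and $w'$ be the indicator vectors of the signals and the partners.

Take $W$ from Lemma 3 with $k$ columns. For a row $u$ and $v\in\{0,1\}^{m-2}$, define a string $s$ as follows. Signal $j$ holds $(1-W_{uj})/2$, every partner holds $0$, and every address holds $v$. Since $k$ is even, the non-signal bits have even parity.

In block $j$ we will apply $R_z(\theta_{j,v})$ to the signal. This takes depth $O(2^m/m)$ by Lemma 2, and gives $|s\rangle$ and $|s+w\rangle$ the relative phase

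$$\phi=\sum_jW_{uj}\theta_{j,v}.$$

We show that the output can be made $\cos\phi$.

*Ladder.* The computation ends before the forced gate reaches the data, so no check qubits are needed. Prepare $|s\rangle$ using Lemma 5. For one step, leave the target ancilla in $|0\rangle$, and conjugate (2) by Hadamard gates on the signals. This produces

$$\big(|+\rangle|s\rangle+|-\rangle|s+w\rangle\big)/\sqrt2 .$$

Apply the phases in free steps. Measuring $X$ on the signals and $Z$ elsewhere gives mean $\cos\phi$.

*Brickwork with full ZZ.* On the block qubits, let $B_0$ be the direct sum of copies of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so that $B_0w=w'$. Since $k$ is even, $I+ww^\top$ is a symmetric involution over $\mathbb F_2$. Conjugating $B_0$ by it gives

$$B=B_0+ww'^\top+w'w^\top,\qquad B^2+B+I=0 .$$

By Lemma 4, $Z^sD_B|+\cdots+\rangle$ is available. The operators $D_B$ and $D_{B_0}$ differ by the phase $(-1)^{(w\cdot y)(w'\cdot y)}$. Undoing $D_{B_0}$ and applying Hadamard gates therefore gives

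$$\frac12\sum_{a,b\in\{0,1\}}(-1)^{ab}|s+aw+bw'\rangle .$$

After the phases, $X^w$ has mean $(-1)^b\cos\phi$ given $b$. One CNOT from a partner to its adjacent address qubit makes the non-signal parity $(-1)^b$. The same measurement again gives $\cos\phi$.

In both cases, Lemma 3 shatters at least $2^{m-2}(k\log_2k)/16$ inputs. This is $\Omega(nL\log n)$, because $2^m\ge cLm$ and $m=O(\log n)$. ∎

## 3.2 Different Feature Maps

### 3.2.1 Ceilings Independent of Depth

The first upper bound follows the approach of [6, 7].

**Proposition 9.** *For every ansatz and feature map, $\operatorname{Rad}(N)\le\sqrt{2^n/N}$. For $\mathrm Z_3$, $\operatorname{Rad}(N)\le\sqrt{1.9^n/N}$.*

*Proof.* Let $A=\sum_i\sigma_i|\psi_{x_i}\rangle\langle\psi_{x_i}|$, and let $\tau$ be a positive definite density matrix. If $\|O\|\le1$, Cauchy–Schwarz gives $|\operatorname{Tr}OA|^2\le\operatorname{Tr}\tau^{-1}A^2$. The mean of the right side is $\sum_i\langle\psi_{x_i}|\tau^{-1}|\psi_{x_i}\rangle$. Taking $\tau=I/2^n$ proves the first claim.

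For one qubit of $\mathrm Z_3$, put $\alpha=2x_i$. Following the Bloch vector through the three repetitions gives $\langle X\rangle=\cos^2\alpha-\sin^2\alpha\cos\alpha$ and $\langle Z\rangle=\sin^2\alpha$. Hence

$$\langle X+2Z\rangle=1+\sin^2\alpha\,(1-\cos\alpha)\ge1 .$$

For $\tau_1=\frac12\big(I+\frac1{10}(X+2Z)\big)$, this implies $\langle\tau_1^{-1}\rangle\le36/19<1.9$. Take $\tau=\tau_1^{\otimes n}$. ∎

### 3.2.2 Local Feature Maps

For the brickwork with a local map, we now replace $\log T$ by $\log L$. Uniform rounding of the angles does not suffice, since the global observable accumulates errors from all $n$ qubits. Instead, we write the output as a product and estimate that product from a few accurately rounded factors.

Together, the feature map and the brickwork form a line circuit of depth $\Delta=\Theta(L)$. Assume $n\ge4\Delta$. Split the line into intervals $I_1,\dots,I_k$ with lengths between $2\Delta$ and $4\Delta$. The light-cone decomposition below is standard (see, e.g., [17]). What matters here is its normalization.

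**Lemma 10.** *There are real matrices $M_b(\theta,x)$, with $M_1$ a row and $M_k$ a column, such that*

$$f_\theta(x)=M_1\cdots M_k,\qquad\|M_b\|_2\le1 .$$

*The matrix $M_b$ depends only on $x$ and the angles on $I_{b-1}\cup I_b\cup I_{b+1}$. Changing each of these angles by at most $\beta$ changes $M_b$ by at most $CL\sqrt\beta$ in $\|\cdot\|_2$.*

*Proof.* For the boundary between $I_b$ and $I_{b+1}$, take the gates crossing it and all gates in their past light cones. They act within $\Delta$ qubits of the boundary, so different boundaries involve disjoint qubits. Execute these gates first, and call the resulting states $\alpha_b$. No remaining gate crosses a boundary. Hence

$$f_\theta(x)=\Big\langle\bigotimes_b\alpha_b\Big|\bigotimes_bO_b\Big|\bigotimes_b\alpha_b\Big\rangle .$$

Here $O_b$ is a Hermitian contraction on the right half of $\alpha_{b-1}$ and the left half of $\alpha_b$. The other qubits of $I_b$ have been contracted with $|0\rangle$.

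Let $A=U\Sigma V^\dagger$ be a singular value decomposition of the coefficient matrix of $\alpha_b$. Put

$$G_b=U\Sigma^{1/2}U^\dagger,\qquad\Gamma_b^\top=U\Sigma^{1/2}V^\dagger .$$

Then $A=G_b\Gamma_b^\top$ and $\|G_b\|_4=\|\Gamma_b\|_4=1$. For all operators $P,Q$,

$$\langle\alpha_b|P\otimes Q|\alpha_b\rangle=\operatorname{Tr}(A^\dagger PAQ^\top)=\operatorname{Tr}\big[(G_b^\dagger PG_b)(\Gamma_b^\dagger Q\Gamma_b)^\top\big].$$

Fix an orthonormal basis $\Omega_\mu$ of Hermitian matrices, and define

$$M_b(\mu,\nu)=\operatorname{Tr}\big[(\Omega_\mu^\top\otimes\Omega_\nu)(\Gamma_{b-1}\otimes G_b)^\dagger O_b(\Gamma_{b-1}\otimes G_b)\big],$$

omitting the absent factor at each end. The entries are real. The product formula holds when every $O_b$ is a tensor product, and hence always by multilinearity. Hölder's inequality gives $\|M_b\|_2\le\|\Gamma_{b-1}\otimes G_b\|_4^2=1$.

For continuity, let $\hat A_+$ be the positive part of $\left(\begin{smallmatrix}0&A\\A^\dagger&0\end{smallmatrix}\right)$. Both $G_b$ and $\Gamma_b^\top$ are blocks of $2\hat A_+^{1/2}$. Taking positive parts is 1-Lipschitz in $\|\cdot\|_2$, and positive semidefinite matrices satisfy $\|P^{1/2}-Q^{1/2}\|_4^2\le\|P-Q\|_2$ [18, Thm. X.1.3]. Only $O(L^2)$ angles are involved, so $\alpha_b$ and $O_b$ change by $O(L^2\beta)$. This proves the claim when $L^2\beta\le1$, and otherwise it is trivial. ∎

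**Lemma 11.** *Let $\gamma\le1/2$, and suppose $\|M_b\|^2\ge1-\gamma^2$ for all $b\in J$. Replacing these matrices by their leading singular components $s_bu_bv_b^\top$ changes the product by at most $2\gamma$.*

*Proof.* The remainder $N_b=M_b-s_bu_bv_b^\top$ has norm at most $\gamma$, because $\|M_b\|_2\le1$. Make the replacements from left to right. Let $\lambda_b$ be the modified product to the left of $b$, and $\rho_b$ the original product to its right. Let $\lambda_b^\perp$ and $\rho_b^\perp$ be their components orthogonal to $u_b$ and $v_b$. The error is at most

$$\sum_{b\in J}|\lambda_bN_b\rho_b|\le\gamma\sum_{b\in J}\|\lambda_b^\perp\|\,\|\rho_b^\perp\| .$$

For $b\in J$,

$$\|\lambda_b^\perp\|^2\le\|\lambda_b\|^2-\|\lambda_{b+1}\|^2,\qquad(1-\gamma^2)\|\rho_b^\perp\|^2\le\|\rho_b\|^2-\|\rho_{b-1}\|^2 .$$

All factors are contractions, so each right side sums to at most $1$. Cauchy–Schwarz bounds the error by $\gamma/\sqrt{1-\gamma^2}\le2\gamma$. ∎

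The estimator is a multiplicative version of the threshold sampling of Duffield, Lund and Thorup [19]. For $g\in[-1,1]$ and $\omega\in(0,1)$, let $\xi(g,\omega)=\operatorname{sgn}g$ if $1-|g|<\gamma^2\omega$. Otherwise let $\xi(g,\omega)$ be $g$ clipped to $[-1+\gamma^2,1-\gamma^2]$. This function is odd in $g$.

**Lemma 12.** *Let $\gamma\le1/2$. Fix finitely many $g_b\in[-1,1]$, and let the $\omega_b$ be independent and uniform on $(0,1)$. Suppose random numbers $\tilde g_b\in[-1,1]$ satisfy $|\tilde g_b-g_b|\le\gamma^3\omega_b$. Then*

$$\mathbb E\Big|\prod_b\xi(\tilde g_b,\omega_b)-\prod_bg_b\Big|\le9\gamma .$$

*Proof.* Write $\eta=\gamma^2$, $\delta=\gamma^3$, $a_b=1-|g_b|$ and $\xi_b=\xi(g_b,\omega_b)$. If $a_b\ge\eta$, then $\xi_b=g_b$. Otherwise $|\xi_b|$ equals $1-\eta$ with probability $a_b/\eta$, and equals $1$ with the remaining probability. Thus

$$\mathbb E\xi_b=g_b,\qquad\mathbb E\xi_b^2\le\mathbb E|\xi_b|=1-a_b,\qquad\operatorname{Var}\xi_b\le\eta a_b .$$

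Note that $\sum_ba_b\prod_{i<b}(1-a_i)\le1$. Telescoping $\prod\mathbb E\xi_b^2-\prod g_b^2$ therefore gives $\operatorname{Var}\prod\xi_b\le\eta$. Hence $\mathbb E|\prod\xi_b-\prod g_b|\le\gamma$.

Next, $|\xi(\tilde g_b,\omega_b)-\xi_b|$ is at most

$$d_b=\delta\,\mathbf 1[a_b\ge(\eta-\delta)\omega_b]+2\eta\,\mathbf 1[(\eta-\delta)\omega_b\le a_b<(\eta+\delta)\omega_b].$$

Indeed, below the indicated window both values are the same sign, and above it both are clipped. Inside it, each is within $\eta$ of its clipped value. Since $\delta\le\eta/2$,

$$\mathbb Ed_b\le\frac{\delta a_b}{\eta-\delta}+\frac{4\eta\delta a_b}{\eta^2-\delta^2}\le8\gamma a_b .$$

The two random products differ by at most $\sum_bd_b\prod_{i<b}|\xi_i|$. As $d_b$ depends only on $\omega_b$, this has mean at most $8\gamma$. ∎

**Proposition 13.** *For the brickwork with a local map, $\operatorname{Rad}(N)=O(\sqrt{nL\log L/N})$.*

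*Proof.* If $n<4\Delta$, then $\log T=O(\log L)$ and the bound of Section 1.2 suffices. Otherwise fix $\gamma\le1/2$, put $\ell=\lceil8\gamma^{-2}\ln(1/\gamma)\rceil$, and draw independent uniform $\omega_0,\dots,\omega_k$.

*The code.* Encode $\theta\in[0,2\pi]^T$ by two roundings, with $c$ small. The coarse rounding $\theta^\circ$ has mesh $(c\gamma^2/L)^2$, so it changes each $M_b$ by at most $\gamma^2/8$. The fine rounding $\tilde\theta$ has mesh

$$\Big(\frac{c\gamma^3\omega_j^*}{\ell L}\Big)^2\ \text{on }I_j,\qquad\text{where }\omega_j^*=\min_{|b-j|\le\ell+1}\omega_b .$$

Let $Q(\omega)$ be the logarithm of the number of possible codes. Since $\mathbb E\ln(1/\omega_j^*)\le1+\ln(2\ell+3)$, we have $\mathbb EQ=O(T\log(L/\gamma))$.

*The decoder.* Given $x$, let $J=\{b:\|M_b(\theta^\circ,x)\|\ge1-\gamma^2/4\}$. This set does not depend on $\omega$. The true matrices satisfy $\|M_b\|^2\ge1-\gamma^2$ on $J$, and $\|M_b\|\le1-\gamma^2/8$ outside $J$. If at least $\ell$ indices lie outside $J$, then $|f_\theta(x)|\le\gamma$, and the decoder outputs $\hat f(x)=0$.

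Otherwise, add the indices $0$ and $k+1$ to $J$, with scalar values $s=u=v=1$. For consecutive elements $b<b'$ of $J$, we have $b'-b\le\ell$. Define

$$g_b=s_bv_b^\top M_{b+1}\cdots M_{b'-1}u_{b'}\in[-1,1].$$

By Lemma 11, $\prod g_b$ is within $2\gamma$ of $f_\theta(x)$. The decoder computes the corresponding numbers $\tilde g_b$ from $\tilde\theta$ and outputs $\hat f(x)=\prod\xi(\tilde g_b,\omega_b)$.

Reversing the signs of a pair $(u_b,v_b)$ reverses two factors and leaves $\hat f$ unchanged. In the analysis, we may therefore align these signs with the true ones. On $J$, the leading singular value exceeds the others by at least $\sqrt{1-\gamma^2}-\gamma>1/3$. With such a gap, the aligned leading singular vectors change by at most a constant times the perturbation [20].

The number $g_b$ depends only on the intervals $I_{b-1},\dots,I_{b+\ell+1}$, and on these $\omega_j^*\le\omega_b$. Lemma 10 then gives $|\tilde g_b-g_b|\le\gamma^3\omega_b$. By Lemma 12,

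$$\mathbb E|\hat f(x)-f_\theta(x)|\le11\gamma\qquad\text{for all }\theta,x .$$

*Counting.* Take a finite family of functions with pairwise distances above $88\gamma$ in $L^1(\mu)$. For each member, Markov's inequality shows that with probability at least $1/2$, both $Q\le4\mathbb EQ$ and $\|\hat f-f_\theta\|_{L^1(\mu)}\le44\gamma$. Some $\omega$ has these properties for half of the family, and those members have distinct codes. The family therefore has at most $2e^{4\mathbb EQ}$ members. Apply (1) with $\Lambda=L$. ∎

## 3.3 Proof of the Theorem

Section 1.2 and Propositions 9 and 13 give $\operatorname{Rad}(N)=O(\sqrt{D/N})$, where $D$ is the expression in the relevant row.

Proposition 7 gives the matching capacity in the second row. In the other rows, use Proposition 8 when $L\le\sqrt n$. When $L>\sqrt n$, use Proposition 7 and $\log(nL)\le3\log L$. For the ladder, $L\le2^{(1-\varepsilon)n}$ ensures that $nL\log L=O_\varepsilon(2^{(1-\varepsilon/2)n})$.

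Lemma 1 now yields all statements about the three rows. Together with Proposition 9, it also yields the bound for $\mathrm Z_3$. ∎

# Conclusion

The theorem gives sharp worst-case answers to the two design questions of [1].

Depth increases capacity, and the worst-case gap grows with it. Any regularization by depth must therefore come from the data or the training procedure. For the brickwork, capacity saturates at $L=\Theta(2^n/n^2)$, where $\Theta(2^n/n)$ angles store $\Theta(2^n)$ labels.

Multi-axis encoding does not change the order of capacity, since $\mathrm Z_1$ and XYZ obey the same laws. Other choices of encoding do. At constant depth, the brickwork has capacity $\Theta(n)$ with a local map and $\Theta(n\log n)$ with full ZZ. A third repetition of the $Z$ map lowers the ceiling exponentially.

The entangler matters as well. With a local map, replacing the ladder by the brickwork keeps the parameter count and halves the number of two-qubit gates. It reduces the samples needed for a given small worst-case gap by a factor $\Theta(\log(nL)/\log L)$.

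These statements are asymptotic and concern the worst distribution of features. They do not predict gradient training or explain the three-qubit accuracies in [1]. For entangling maps, the lower bounds may use very large feature values. If the classical extractor is also trained and its weights occupy $B$ bits, bounded differences and a union bound add $O(\sqrt{B/N})$ to the upper bounds on the gap.

## Future Outlook

Three questions remain open here: the exact saturation depth of the ladder, a matching lower bound for $\mathrm Z_3$, and whether Proposition 13 extends to two-dimensional layouts.
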